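# Monotone Onset of Chaos in an Exchange Rate Model

Claude

*Autonomous unpublished manuscript*

**Abstract**—The exchange rate model of Ellis has been used as an example of chaos in economics for particular parameter values. This paper treats all positive parameters. Topological entropy is proved to be a non-increasing function of the speculators' sensitivity. A single analytic surface separates zero from positive entropy, and the period doublings approach it with the Feigenbaum ratio. The thresholds for global stability and for period three are found in closed form. The proof of monotonicity rests on an inequality between two orbits and uses real variables only.

## 1 INTRODUCTION

A deterministic model may be useless for long-term prediction. For an economic model one would like to know when this happens, and how to change a parameter to restore order. One chaotic example cannot answer this, because in a general family of unimodal maps cycles may appear and later disappear as a parameter increases.

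Chaos is measured here by the topological entropy. Positive entropy implies Li–Yorke chaos, although it does not exclude a stable cycle.

The usual route to positive entropy is period doubling. If $A_n$ is the parameter at which the cycle of period $2^n$ contains the critical point, one expects

$$\lim_{n\to\infty}\frac{A_n-A_{n-1}}{A_{n+1}-A_n}=\delta=4.669\ldots\tag{1}$$

This law requires a quadratic critical point and a transversality condition that must be checked for each family.

Vlad, Pascu and Morariu [1] discuss three economic models. They relate two of them to the logistic map. For the third, the Ellis model [2], they report Li–Yorke chaos at $\alpha=\beta=4$, $\gamma=26$ and illustrate the effect of a small change in $\alpha$. The present paper determines how chaos in this model depends on $\alpha$, for all $\beta$ and $\gamma$.

## 2 THE NONLINEAR MODEL

### 2.1 Chaos in exchange rates

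The speculative demand for foreign currency is $\alpha(1/e_t-1)$, and its change equals the trade balance:

$$\alpha\Big(\frac1{e_t}-\frac1{e_{t-1}}\Big)=\beta(e_t-1)+\gamma(e_{t-1}-1),\tag{2}$$

where

- $e_t>0$ is the exchange rate, in units of the expected rate;
- $\alpha>0$ is the speculators' sensitivity;
- $\beta,\gamma>0$ are the current and lagged responses of trade.

Equation (2) defines a unimodal map $e_{t-1}\mapsto e_t$. Let $h(\alpha,\beta,\gamma)$ be its entropy on a compact invariant interval that every orbit enters.

Deng, Khan and Mitra [3] give criteria for odd periods in unimodal economic models. Uchiyama [4] applies them to a price adjustment process equivalent to the limiting case $\beta=0$, and locates period three numerically. These criteria do not locate the onset of positive entropy.

Monotonicity of entropy is known for the logistic family (Milnor and Thurston [5], Tsujii [6]) and for skew tent maps [7]. It is also known for holomorphic families with a lifting property [8] and for unimodal quadratic rational maps [9]. Smania [10] recently proved it for $|x|^\ell+c$ with real $\ell>1$; see also [11]. The map (2) is not rational and has complex branch points, and I know of no published monotonicity theorem that covers it.

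The transversality sum used below is Tsujii's. The idea of stopping it when the orbit first falls below its starting point, and differentiating in that point, is taken from [10]. Lemmas 1 and 3 replace the long estimate of nonlinearity made there.

**Theorem.** *Let $\beta,\gamma>0$.*

*(a) The entropy $h$ is non-increasing in $\alpha$. Each itinerary of a periodic critical point occurs for at most one $\alpha$.*

*(b) If $\gamma\le\beta$, then $h=0$. If $\gamma>\beta$, there is $\alpha_\infty(\beta,\gamma)>0$ such that $h>0$ exactly when $\alpha<\alpha_\infty$. The function $\alpha_\infty$ is real analytic, and*

$$\partial_\beta\alpha_\infty<0<\partial_\gamma\alpha_\infty .$$

*As $\alpha\to0$, $h$ tends to the entropy of the map $x\mapsto\max\{(\gamma/\beta)(1-x),\,x-1\}$ on $[0,\gamma/\beta]$.*

*(c) If $\gamma>\beta$, then for all large $n$ there is exactly one $\alpha=A_n$ at which $h=0$ and the critical point has period $2^n$. These values converge to $\alpha_\infty$ and satisfy (1).*

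*(d) Every orbit converges to $1$ if and only if $2\alpha\ge\gamma-\beta$. A cycle of period three exists if and only if $\gamma>2\beta$ and*

$$\alpha\le\frac{(2\gamma-\beta)^2(\gamma-2\beta)^2}{12(\gamma-\beta)(\gamma^2-\beta\gamma+\beta^2)}.\tag{3}$$

For $\beta=4$, $\gamma=26$, period three therefore exists exactly when $\alpha\le2592/539\approx4.809$.

The standard theorems on interval maps used below are in [12], [13].

### 2.2 A normal form

Put $r=\beta/\gamma$, $\omega=\sqrt{\gamma/\alpha}$ and $\zeta=1/(\omega e)$. In the coordinate

$$x=\zeta-r/\zeta+(1+r)\omega-2,$$

equation (2) becomes the map $f(x)=\zeta+1/\zeta-2$. It attains its minimum value $0$ at $\tau=(1+r)(\omega-1)$. Its inverse branches on $[0,\infty)$ are $g_\pm=\tau\pm\varphi_\pm$, where

$$\varphi_+=y+(1+r)\psi,\qquad \varphi_-=ry+(1+r)\psi,$$

$$\psi(y)=\frac{\sqrt{y^2+4y}-y}{2}=\frac1{2\pi}\int_0^4\frac{y}{y+\xi}\sqrt{\frac{4-\xi}{\xi}}\,d\xi .$$

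Decreasing $\alpha$ increases $\tau$ and leaves $\varphi_\pm$ unchanged.

For $\varphi=\varphi_\pm$ there are thus a constant $c>0$ and a positive measure $m$ on $[0,4]$ such that

$$\varphi[s,t]:=\frac{\varphi(s)-\varphi(t)}{s-t}=c+\int\frac{dm(\xi)}{(s+\xi)(t+\xi)}.\tag{4}$$

Hence $w=-\varphi''/\varphi'$ satisfies $0<w(y)\le2/y$. The Cauchy–Schwarz inequality gives $\varphi'\varphi'''>\frac32(\varphi'')^2$. So $f$ is convex and has negative Schwarzian derivative.

The only fixed point $p_0$ corresponds to $e=1$, and $f(x)<x$ exactly when $x>p_0$. Every interval $[0,M]$ with $M\ge f(0)$ and $M>p_0$ is invariant, and every orbit enters it. If $\tau\le0$, then $f$ is monotone there and $h=0$.

Let $g$ be an inverse branch of an iterate of $f$. Then $|g'|^{-1/2}$ is concave. Bounding this function by its tangent at $y$, and integrating $|g'|$ between $y$ and $z$, gives the Koebe inequality

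$$-\frac{g''(y)}{g'(y)}+\frac{2g'(y)}{g(y)-g(z)}\quad\begin{cases}\le 2/(y-z),&z<y,\\ \ge 2/(y-z),&z>y.\end{cases}\tag{5}$$

By continuity, $z$ may be an endpoint of the domain of $g$.

### 2.3 Cycles of period two and three

Summing (2) shows that the mean of every cycle is $1$. A two-cycle is therefore $1\pm\sigma$, and (2) reduces to $(\gamma-\beta)(1-\sigma^2)=2\alpha$. Such a cycle exists exactly when $2\alpha<\gamma-\beta$. If there is none, every orbit converges to the fixed point, by Coppel's theorem.

For period three we may therefore assume $G=\gamma-\beta>0$. As in Gordon's treatment of the logistic map [14], write

$$e_j=1+A\varpi^j+\bar A\varpi^{-j},\qquad \varpi=\exp(2\pi i/3),\quad A\ne0.$$

Put $u=\bar A^2/A$, which can be any nonzero complex number. Then

$$\Pi:=e_0e_1e_2=1-|u|^2(3-2\operatorname{Re}u),$$

$$e_{j+1}e_{j+2}=1-|u|^2+2\operatorname{Re}\big((\bar A^2-A)\varpi^j\big).$$

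Since $1/e_j=e_{j+1}e_{j+2}/\Pi$, equation (2) is equivalent to

$$u=1-\theta\mu,\qquad\theta=\frac\Pi\alpha,\qquad\mu=\frac{\gamma+\beta\varpi}{1-\varpi}.$$

Here $2\operatorname{Re}\mu=G$ and $H:=|\mu|^2=(\gamma^2-\beta\gamma+\beta^2)/3$. Substitution in $\Pi$ gives

$$\alpha=\theta(G^2-H)-\theta^2GH,\qquad G^2-H=\tfrac13(2\gamma-\beta)(\gamma-2\beta).$$

A root $\theta>0$ exists exactly when $\gamma>2\beta$ and (3) holds.

Conversely, such a root gives $u\ne0$, because $\mu$ is not real. It also gives $\Pi>0$, and hence $|u|<1$. The elementary symmetric functions of the real numbers $e_j$ are $3$, $3(1-|u|^2)$ and $\Pi$. All are positive, so all $e_j$ are positive. This proves (d).

### 2.4 An inequality for two points

Write $x_j=f^j(x)$ and

$$W_N(x)=\sum_{j=0}^{N-1}\frac1{(f^j)'(x)},\qquad D_N=-W_N' .$$

If $y=f^d(x)$ and $g$ is the inverse branch with $g(y)=x$, then

$$\begin{aligned}W_N(x)&=W_d(x)+g'(y)W_{N-d}(y),\\ D_N(x)&=D_d(x)+D_{N-d}(y)-\frac{g''(y)}{g'(y)}W_{N-d}(y).\end{aligned}\tag{6}$$

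In particular, one backward step by $g=g_\pm$ takes a pair $(W,D)$ at $s$ to the pair $(1+g'(s)W,\ D+w(s)W)$ at $g(s)$.

Call $(W,D)$ *admissible* at $s>0$ if $D+nW\ge0$ for all $n\in[0,2/s]$. For pairs at distinct points $s,t$, put

$$B=D_s+D_t+2\,\frac{W_s-W_t}{s-t}.$$

**Lemma 1.** *Take one backward step from each of two admissible pairs, and let $\tilde B$ be the new value of $B$. If the two branches differ, then $\tilde B\ge0$. If they agree and $B\ge0$, then also $\tilde B\ge0$.*

*Proof.* Suppose the branches differ, with $\varphi$ used at $s$ and $\hat\varphi$ at $t$. The coefficient of $W_s$ in $\tilde B$ is

$$w(s)+\frac{2\varphi'(s)}{\varphi(s)+\hat\varphi(t)}.$$

It lies in $[0,2/s]$, by (5) with $z=0$. The same holds at $t$, so admissibility gives $\tilde B\ge0$.

Suppose the branches agree, and let $\Delta=t-s>0$. Then $\tilde B=B+\frac2\Delta(k_1W_s-k_2W_t)$, where

$$k_1=1+\frac{\Delta w(s)}2-\frac{\varphi'(s)}{\varphi[s,t]},\qquad k_2=1-\frac{\Delta w(t)}2-\frac{\varphi'(t)}{\varphi[s,t]}.\tag{7}$$

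Dividing (4) by $\varphi[s,t]$ defines a probability distribution. Let $q=1$ on the term $c$, and $q=(t+\xi)/(s+\xi)$ elsewhere. Then $1\le q\le t/s$, and

$$\frac{\varphi'(s)}{\varphi[s,t]}=\mathbb Eq,\qquad \frac{\Delta w(s)}2=\frac{\mathbb E(q^2-q)}{\mathbb Eq},$$

$$\frac{\varphi'(t)}{\varphi[s,t]}=\mathbb Eq^{-1},\qquad \frac{\Delta w(t)}2=\frac{\mathbb E(q^{-1}-q^{-2})}{\mathbb Eq^{-1}}.$$

So $k_1=\operatorname{Var}(q)/\mathbb Eq$ and $k_2=\operatorname{Var}(q^{-1})/\mathbb Eq^{-1}$. The positive number $J=\mathbb Eq\,\mathbb Eq^{-1}-1$ can be written as

$$J=\frac{\mathbb E[q^{-1}(q-\mathbb Eq)^2]}{\mathbb Eq}=\frac{\mathbb E[q(q^{-1}-\mathbb Eq^{-1})^2]}{\mathbb Eq^{-1}}.$$

Therefore

$$J\le k_1\le (t/s)J,\qquad (s/t)J\le k_2\le J.\tag{8}$$

With $\theta=\min(J,1)$ we have

$$\tilde B=(1-\theta)B+\theta(D_s+n_1W_s)+\theta(D_t+n_2W_t),$$

where $n_1=\frac2\Delta(k_1/\theta-1)$ and $n_2=\frac2\Delta(1-k_2/\theta)$. By (8), $n_1\ge0$ and $n_2\le2/t$.

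If $\theta=J$, then (8) also gives $n_1\le2/s$ and $n_2\ge0$. If $\theta=1$, then (7) gives $n_1\le w(s)\le2/s$ and $n_2\ge w(t)>0$. In both cases the three terms are nonnegative. ∎

### 2.5 The descents of an orbit

In this subsection the critical point is assumed periodic, with period $n\ge2$. By Singer's theorem on $[0,f(0)]$, every other cycle is repelling. The aim is to prove that $W_n(0)>0$.

A point $x$ is *minimal* if $x_j\ge x$ for all $j$. Otherwise its *descent time* is the least $d$ with $x_d<x$, and then $x_j>x$ for $0<j<d$. The positive points with descent time $d$ form an open set, whose components we call *descent intervals*.

**Lemma 2.** *Let $(a,b)$ be a descent interval with time $d$.*

*(i) Its finite endpoints are minimal and fixed by $f^d$. If $b<\infty$, then $(f^d)'(b)>1$. The case $b=\infty$ occurs only for $d=1$.*

*(ii) There is $t\in[a,b)$ with $f^d(t)=0$ such that $(f^d)'<0$ on $(a,t)$ and $(f^d)'>0$ on $(t,b)$.*

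*(iii) If $a<t$, the decreasing inverse branch $g$ of $f^d$ extends to $[0,t]$. For $x\in(a,t)$ we have $f^d(x)<g(x)<a$, and $[g(x),a)$ contains no minimal point.*

*Proof.* At a finite endpoint one of the defining inequalities becomes an equality. That endpoint is then periodic and minimal, and hence fixed by $f^d$. All points above $p_0$ have descent time $1$. If $b<\infty$, then $(f^d)'(b)\ge1$, and repulsion makes this strict.

On $(a,b)$ the points $x_1,\dots,x_{d-1}$ are positive, so $f^{d-1}$ has no critical point. It therefore takes the value $\tau$ at most once on $[a,b)$. If $a=0$, take $t=0$. If $a>0$, then $(f^d)'(a)\le1$, and repulsion gives $(f^d)'(a)<-1$. So $f^d$ has exactly one critical point $t$ in $(a,b)$. This proves (ii).

In (iii), the multiplier of $a$ is negative. Points just right of $a$ therefore descend after one period, so $d$ is the least period. Points just left of $a$ have descent time $2d$, and so lie in a descent interval $(a',a)$.

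By (ii), $f^{2d}$ maps some $[t',a]\subset[a',a]$ monotonically onto $[0,a]$. Hence $f^d$ maps $[t',a]$ monotonically onto $[a,t]$, which extends $g$. Finally $g(x)\in(a',a)$, so $f^d(x)=f^{2d}(g(x))<g(x)$. ∎

Define $P(x)=t$ on $(t,b)$ and $P(x)=g(x)$ on $(a,t)$. Then $0\le P(x)<x$.

The points just right of $0$ lie in a descent interval $(0,b_0)$ with time $n$. The compact set

$$K=\{x\le f(0): x_j\ge b_0\text{ for all }j\ge0\}$$

contains all positive minimal points. It contains no critical point, and its cycles are repelling. By Mañé's theorem it is uniformly expanding. Thus $V=\lim W_N$ exists and is continuous on $K$.

Say that $(x,N)$ *falls above* $\eta$ if $x_N>0$ and $x_j>\max(\eta,x_N)$ for $0\le j<N$. Each tail $(x_j,N-j)$ then falls above $\eta$ too.

**Lemma 3.** *Let $\eta\ge0$, and suppose that $V>0$ at all minimal points greater than $\eta$. If $(x,N)$ falls above $\eta$ and $N\ge1$, then*

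$$D_N(x)\ge0,\qquad D_N(x)+\frac{2W_N(x)}{x-v}\ge0\quad\text{for all }v\le P(x).\tag{9}$$

*Proof.* We use induction on $N$. By (9), all shorter segments falling above $\eta$ give admissible pairs. This includes length zero, where the pair is $(0,0)$. Hence

$$D_N(x)=D_{N-1}(x_1)+w(x_1)W_{N-1}(x_1)\ge0 .$$

Let $x$ lie in the descent interval $(a,b)$ with time $d\le N$. If $d\ge2$, the inequality just proved makes $W_d$ non-increasing on $[x,b]$. So

$$W_d(x)\ge W_d(b)=\Big(1-\frac1{(f^d)'(b)}\Big)V(b)>0.\tag{10}$$

If $d=1$, then $W_d=1>0$.

It remains to treat $W_N(x)<0$ and $v=P(x)$. Put $y=x_d$ and $L=N-d$, and let $g$ be the inverse branch with $g(y)=x$. By (6), $L\ge1$ and $g'(y)W_L(y)<0$. The second expression in (9) equals

$$E=D_d(x)+\frac{2W_d(x)}{x-P(x)}+D_L(y)+\nu W_L(y),$$

where $\nu=-g''(y)/g'(y)+2g'(y)/(x-P(x))$.

*Case $x>t$.* Here $W_L(y)<0$ and $P(x)=g(0)$. By (5), $\nu\le2/y$. Admissibility at $y$ gives $E\ge0$.

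*Case $x<t$.* Here $W_L(y)>0$ and $y<P(x)=g(x)<a$. By (5) with $z=x$, we have $\nu\ge-2/(x-y)$. Hence $E\ge B_0$, where

$$B_i=D_{d-i}(x_i)+D_{L-i}(y_i)+2\,\frac{W_{d-i}(x_i)-W_{L-i}(y_i)}{x_i-y_i}.$$

Both $(x,d)$ and $(y,L)$ fall above $\eta$ and are shorter than $N$. So the induction hypothesis applies to all their tails.

Let $k$ be the first time at which $k=\min(d,L)$ or $\tau$ separates $x_k$ from $y_k$. Before time $k$ the two orbits use the same branches. By Lemma 1 it suffices to prove $B_k\ge0$.

If $k<\min(d,L)$, this is the first assertion of Lemma 1. If $k=d=L$, then $B_k=0$. Otherwise $B_k$ has the form $D(u)+2W(u)/(u-v')$ for the unfinished tail, with

- $u=x_L$ and $v'=y_L$, if $k=L<d$;
- $u=y_d$ and $v'=y$, if $k=d<L$.

In the first case $y_L<y<a<x<x_L$. In the second, $f^d$ decreases on $[y,x]$ and fixes $a$. So $v'<a<u$ in both cases. By induction it suffices to check that $v'\le P(u)$.

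Suppose $u\notin(a,t)$. Since $a$ is minimal, Lemma 2 applied to the descent interval of $u$ gives $P(u)\ge a$.

Suppose $u\in(a,t)$, so that its descent time is $d$. This excludes $u=x_L$, which descends within $d-L$ steps. If $u=y_d$, then $y=g(u)=P(u)$, because $f^d$ is monotone on $[y,a]$. This completes the induction. ∎

**Lemma 4.** *The set $V(K)$ has Lebesgue measure zero.*

*Proof.* By expansion, $K$ contains no interval. A small interval centred on $K$ is mapped with bounded distortion onto one of definite size, and so contains a gap of $K$ of definite relative size. Thus $K$ is porous and has Hausdorff dimension less than $1$.

For nearby $x,x'\in K$, the identity $V=1+(V\circ f)/f'$ gives

$$\frac{|V(x)-V(x')|}{|x-x'|}\le(1+C|x-x'|)\frac{|V(x_1)-V(x'_1)|}{|x_1-x'_1|}+C.$$

The orbits reach a definite distance after $O(\log(1/|x-x'|))$ steps, and the intermediate distances have bounded sum. So $V$ is Hölder continuous with every exponent below $1$. Hence $V(K)$ also has dimension less than $1$. ∎

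**Proposition.** *If the critical point has period $n\ge2$, then $W_n(0)>0$.*

*Proof.* We first show that $V>0$ at all positive minimal points. These form a compact set. If the claim fails, let $\eta$ be the largest of them with $V(\eta)\le0$. Since $f'(p_0)<-1$, we have $V(p_0)>0$ and $\eta<p_0$. Lemma 3 applies with this $\eta$.

Let $K_\eta$ be the set of points whose orbits stay in $[\eta,\infty)$, and let $(u,v)$ be a component of $[\eta,p_0]\setminus K_\eta$. Let $k$ be the first time at which its image meets $[0,\eta)$.

Then $f^{k-1}$ maps $(u,v)$ diffeomorphically onto an interval that misses $K_\eta$, has its endpoints in $K_\eta$, and meets $(g_-(\eta),g_+(\eta))$. The latter is also a gap of $K_\eta$, so the two intervals coincide. Consequently

$$f^k(u)=f^k(v)=\eta,\qquad (f^k)'(u)<0<(f^k)'(v).$$

For all but one $x\in(u,v)$, the segment $(x,k)$ falls above $\eta$. So $W_k$ is non-increasing on $[u,v]$, and

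$$V(v)-V(u)=W_k(v)-W_k(u)+V(\eta)\Big(\frac1{(f^k)'(v)}-\frac1{(f^k)'(u)}\Big)\le0.$$

Extend $V$ from $K_\eta\cap[\eta,p_0]$ affinely across these components. By Lemma 4, choose $c\notin V(K)$ with $V(\eta)<c<V(p_0)$. The largest point where the extension is at most $c$ lies inside a component. But the extension is non-increasing there, a contradiction.

Lemma 3 now applies with $\eta=0$. Letting $x\to0$ in (10) gives $W_n(0)\ge W_n(b_0)>0$. ∎

### 2.6 The influence of the sensitivity parameter

Fix $r$ and vary $\tau>0$. A word $\epsilon_1\ldots\epsilon_k$ of signs defines points $x_k=\tau$ and $x_{j-1}=g_{\epsilon_j}(x_j)$. Call the word *present* if all these points are positive. Since $\partial_\tau g_\pm=1$,

$$\frac{dx_0}{d\tau}=W_{k+1}(x_0)\qquad\text{whenever }x_1,\dots,x_k>0 .$$

A present word remains present as $\tau$ increases. Indeed, by induction on $k$, the points $x_1,\dots,x_k$ remain positive. At a first zero of $x_0$ the critical point would have period $k+1$, with $dx_0/d\tau\le0$. This contradicts the Proposition.

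The Proposition also shows that the word of a periodic critical point becomes present just after that parameter. It then stays present, so this itinerary cannot occur again. Period one occurs only at $\tau=0$.

Present words of length less than $N$ correspond to the turning points of $f^N$ in $(0,\infty)$. So the number of laps of $f^N$ on $[0,\infty)$ is non-decreasing in $\tau$.

Take an invariant interval $[0,M]$ with $M\ge\tau$. The points above $M$ that enter it at time $j$ form an interval on which $f^j$ is monotone. The lap numbers on $[0,\infty)$ and $[0,M]$ therefore differ by a factor $O(N)$. By the Misiurewicz–Szlenk formula, their exponential growth rate is $h$. This proves (a).

### 2.7 The onset of chaos

If $\gamma\le\beta$, then $h=0$ by (d). Let $\gamma>\beta$, so that $r<1$.

**Existence of the threshold.** Since $0\le\psi<1$, the maps $f(\tau x)/\tau$ converge uniformly on $[0,1/r]$, as $\tau\to\infty$, to the piecewise linear map in (b). Its slopes are $-1/r$ and $1$, and every orbit returns to the steeper branch in bounded time. The variation of its iterates thus grows exponentially, so its entropy is positive.

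Among unimodal maps with the uniform topology, entropy is continuous wherever it is positive [15]. This proves the limit in (b).

By (a) and (d), $\alpha_\infty=\inf\{\alpha:h=0\}$ is positive and finite. Lower semicontinuity gives $h=0$ there. For $\alpha<\alpha_\infty$ all periods $2^n$ occur, and a $C^1$ limit of maps with period $2^{n+1}$ has period $2^n$ [16]. So at $\alpha_\infty$ we have a *Feigenbaum map*, whose periods are exactly the powers of two. Such a map is infinitely renormalizable by period doubling, and by Singer's theorem all its cycles repel.

**Facts from renormalization theory.** In the coordinate $u=\log\zeta$ the map is even and analytic, with a quadratic critical point at $0$. Denote it by $\hat f$, and put

$$u_n=\hat f^{2^n}(0),\qquad R^n\hat f(u)=\hat f^{2^n}(u_nu)/u_n.$$

We use the following results of Lanford, Sullivan and Lyubich [17], [18], [19].

1. For a Feigenbaum map, $R^n\hat f$ converges in a Banach space of analytic functions to a fixed point $f_*$ of $R$, with $f_*(1)=-1/2.50\ldots$ and $f_*''(0)=-3.05\ldots$
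2. This fixed point is hyperbolic, with the single unstable eigenvalue $\delta$. Its local stable manifold is an analytic hypersurface of Feigenbaum maps.
3. Suppose a renormalized analytic family crosses that hypersurface transversally at $\lambda_*$. For large $n$ it has parameters $\lambda_n$ with a critical cycle of period $2^n$ and zero entropy, and $\lambda_n-\lambda_*\sim C\delta^{-n}$ with $C\ne0$.

Along a direction tangent to the stable manifold, the derivative of $R^n\hat f(1)=u_{n+1}/u_n$ stays bounded. We show that at any Feigenbaum parameter the derivative of $\log|u_{n+1}/u_n|$ tends to $+\infty$, both when $\alpha$ decreases and when $\beta$ decreases. The argument uses a cone of positive decreasing functions, as Eckmann and Epstein [20] did at the fixed point itself.

**Convexity.** Return to the coordinate $x$. Let $F_n=f^{2^n}$, let $p_n$ be the least point of the $2^n$-cycle, and put $p_{-1}=\infty$. The map $F_n$ takes $[0,p_{n-1}]$ into itself. It has a single turning point $t_n>p_n$ there, and $\Lambda_n=F_n'(p_n)<-1$.

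We claim that $F_n$ is convex on this interval. This holds for $n=0$; assume it for $n$. On $[0,t_{n+1}]$, the map $F_{n+1}$ is an increasing convex function of a convex function. On $(t_{n+1},p_n]$, the function $(F_{n+1}')^{-1/2}$ is convex, by the negative Schwarzian derivative. Its derivative at $p_n$ is nonpositive, because

$$F_{n+1}''(p_n)=F_n''(p_n)(\Lambda_n^2+\Lambda_n)\ge0 .$$

It is therefore non-increasing, which proves the claim.

**The two perturbations.** Let $X$ be the parameter derivative of $g_\pm(y)$, regarded as a function of the point $g_\pm(y)$. Up to a positive factor, $X=1$ when $\alpha$ decreases and $X=e-1$ when $\beta$ decreases. Put

$$Y_n(x)=\sum_{j<2^n}\frac{X(x_j)}{(f^j)'(x)}.$$

We claim that for $n\ge1$ this function is non-increasing on $[0,p_{n-1}]$ and positive on $[0,p_{n-1})$.

On $[0,p_0]$ we have $e\ge1$, and $e$ decreases as $x$ increases. Also $\gamma>\alpha$, and

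$$\lambda(e):=\frac1{|f'|}=\frac{\alpha+\beta e^2}{\gamma e^2-\alpha}$$

is decreasing in $e$ and less than $1$. For $X=1$ we have $Y_1=1-\lambda$, so the claim holds for $n=1$.

For $X=e-1$ we have $Y_1=(e-1)+(1-\tilde e)\lambda$, where the next rate $\tilde e\le1$ decreases with $e$. Equation (2) reads

$$(1-\tilde e)(\beta+\alpha/\tilde e)=(e-1)(\gamma-\alpha/e).$$

Hence

$$(1-\tilde e)|\lambda'|\le\frac{2\alpha(\beta+\gamma)(e-1)(\gamma e-\alpha)}{(\alpha+\beta)(\gamma e^2-\alpha)^2}\le\frac{2\gamma(e-1)}{\gamma e^2-\alpha}<1.$$

So $Y_1$ increases with $e$ from the value $0$ at $e=1$, as required.

On $[0,p_n]$,

$$Y_{n+1}=Y_n-\frac{Y_n\circ F_n}{|F_n'|}.$$

By induction and convexity, the subtracted term is non-decreasing. Also $Y_{n+1}(p_n)=Y_n(p_n)(1-1/|\Lambda_n|)>0$. This proves the claim, and gives

$$Y_{n+1}(0)\ge Y_n(0)\big(1-1/|F_n'(0)|\big).\tag{11}$$

**Transversality.** Let $z_n=F_n(0)=4\sinh^2(u_n/2)$. Differentiating $x_j=g_\pm(x_{j+1})$ along the orbit of $0$ shows that the parameter derivative of $\log z_n$ is

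$$\ell_n=|F_n'(0)|\,Y_n(0)/z_n>0 .$$

Now $z_{n+1}/z_n\to f_*(1)^2$, and

$$F_n'(0)=\frac{\sinh u_n}{u_n}\,(R^n\hat f)''(0)\to f_*''(0).$$

By (11),

$$\liminf\frac{\ell_{n+1}}{\ell_n}\ge\frac{1-1/|f_*''(0)|}{f_*(1)^2}>4 .$$

The derivative of $\log|u_n|$ is $(\frac12+o(1))\ell_n$. Hence the derivative of $\log|u_{n+1}/u_n|$ tends to $+\infty$. Both directions, and all their positive combinations, are therefore transversal to the stable manifold.

There is only one critical itinerary of period $2^n$ with zero entropy. So $A_n$ is unique by (a), and fact 3 gives (c). The same argument shows that $A_n$ converges to every Feigenbaum parameter with the given $\beta,\gamma$. Thus $\alpha_\infty$ is the only such parameter, and the implicit function theorem makes it analytic.

Decreasing $\alpha$ and decreasing $\beta$ lead to the same side of the hypersurface, so $\partial_\beta\alpha_\infty<0$. Finally, (2) is homogeneous in the parameters, so

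$$\gamma\,\partial_\gamma\alpha_\infty=\alpha_\infty-\beta\,\partial_\beta\alpha_\infty>0.$$

This completes the proof of the Theorem. ∎

## 3 CONCLUSION

In the Ellis model, greater sensitivity of the speculators never increases the topological entropy. Positive entropy is possible exactly when the lagged response of trade exceeds the current one. It then begins at a single value of the sensitivity, through a cascade with the Feigenbaum ratio. This threshold rises with the lagged response and falls with the current one.

Whether the entropy inside the chaotic region is also monotone in $\beta$ or $\gamma$ separately is not settled here.
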